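# A short proof of the existence of ground states for the Schrödinger–Poisson system with a doping profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin and Watanabe proved that the nonlinear Schrödinger–Poisson system with a small nonnegative doping profile has a ground state for $2<p<5$, and that every ground state is real up to a constant phase. We give a short, self-contained proof. It needs no Lagrange multipliers, no energy inequality with remainder, and no ground state of the problem at infinity. It removes one hypothesis and gives an explicit smallness constant. It also covers discontinuous profiles, with no curvature or smoothness condition on their supports.

## 1. Introduction

Let $2<p<5$ and $\omega,e>0$. We consider

$$
-\Delta u+\omega u+e\phi u=|u|^{p-1}u,\qquad -\Delta\phi=\frac e2\big(|u|^2-\rho\big)\qquad\text{in }\mathbb R^3. \tag{1}
$$

We regard $H=H^1(\mathbb R^3,\mathbb C)$ as a real Hilbert space with norm $\|u\|^2=\|\nabla u\|_2^2+\omega\|u\|_2^2$. Put $Gf=\frac{e^2}{8\pi|x|}*f$. For $\rho\in L^{6/5}$, the solutions of (1) are the critical points in $H$ of

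$$
\mathcal I(u)=\frac12\|u\|^2-\frac1{p+1}\|u\|_{p+1}^{p+1}+\frac14\int(|u|^2-\rho)\,G(|u|^2-\rho).
$$

A *ground state* is a nonzero critical point that minimizes $\mathcal I$ among all nonzero critical points. Derivatives of $\rho$ are taken in the sense of distributions.

**Theorem 1.** *Let $\rho\ge0$ and suppose that*

$$
e^2\Big(\|\rho\|_{6/5}+\|x\cdot\nabla\rho\|_{6/5}+\|x\cdot(D^2\rho\,x)\|_{6/5}\Big)\le\rho_0:=\frac{p-2}{p}\,\omega^{3/4}. \tag{2}
$$

*Then (1) has a ground state. Every ground state is a positive function multiplied by a constant of modulus one.*

### Previous results

For $\rho=0$, Ruiz [9] found positive radial solutions using the scaling $\lambda^2u(\lambda x)$ and the associated Nehari–Pohozaev constraint. Azzollini and Pomponio [1] obtained ground states. Zhao and Zhao [15] and Tang and Chen [14] treated external potentials under pointwise hypotheses, which (2) does not provide.

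Theorem 1 is due to Colin and Watanabe [3, Theorem 1.1], with an unspecified constant $\rho_0(p,\omega)$. They assume in addition that $\rho\not\equiv0$ and that $\rho\in L^s_{\rm loc}$ for some $s>3$. Theirs is the only proof I know of, and the sequel [5] quotes it.

### What is new

We use the same constraint as [3]. The simplifications are the following.

1. **One differentiation replaces the energy inequality.** The coercive functional $K$ behind [3, Lemma 3.3] has a derivative along the scaling that is coercive for the same reason; see (7). This gives uniqueness of the maximum along each scaling curve, and then a few lines show that constrained minimizers are solutions. It replaces the two computer-assisted $4\times4$ systems and the four-step energy inequality of [3, Lemmas 3.4, 3.5, 3.7 and 3.9].

2. **The problem at infinity is never solved.** A nonzero weak limit of translates of a minimizing sequence is, after dilation, already a minimizer. One splitting argument suffices instead of two. We need neither the existence theorem of [1] nor a strict inequality between energy levels.

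3. **The Pohozaev identity follows from a one-sided Taylor estimate.** This needs no regularity theory, cut-offs or integration by parts in the nonlocal terms. It is why the hypothesis $\rho\in L^s_{\rm loc}$ disappears.

Section 4 deduces the other two theorems of [3] for $p>2$, one of them in a stronger form.

Several ingredients are known. Relaxing the constraint to an inequality and applying the Brezis–Lieb lemma is classical, and is also done in [3, 14]. The argument with cubes goes back to Lions [7]. Lemma 4 is a standard envelope argument; compare [13]. Perera and Sportelli [8] recently used dilations and convexity, in a way related to Lemma 3, to prove a Pohozaev identity without regularity for radial solutions of fractional equations.

### Tools

Besides basic facts on Sobolev spaces and Newtonian potentials, the proof of Theorem 1 uses two classical results. The second is needed only for the statement about the phase.

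* **Brezis–Lieb lemma** [2]. If $1\le q<\infty$, $(f_n)$ is bounded in $L^q$ and $f_n\to f$ a.e., then $\|f_n\|_q^q=\|f\|_q^q+\|f_n-f\|_q^q+o(1)$.
* **Continuity and Harnack's inequality** [10, §C.1]. Let $W\in L^r_{\rm loc}(\mathbb R^3)$ be real, with $r>3/2$. Every weak solution $v\in H^1$ of $-\Delta v+Wv=0$ is continuous. If $v\ge0$, then $v>0$ everywhere or $v\equiv0$.

## 2. Setting

Put

$$
q=p+1\in(3,6),\qquad \gamma=2p-1>3,\qquad \delta=\frac{p-2}{2p}<\frac12,\qquad Z=x\cdot\nabla .
$$

We use Sobolev's inequality in the form $3\|u\|_6^2\le\|\nabla u\|_2^2$; the best constant is $3(\pi/2)^{4/3}$. For real $f\in L^{6/5}$ it gives $3\|Gf\|_6^2\le\|\nabla Gf\|_2^2=\frac{e^2}2\int fGf$. Together with Hölder's inequality, we obtain

$$
\int fGf\ge0,\qquad \|Gf\|_6\le\frac{e^2}6\|f\|_{6/5},\qquad \|u\|_{12/5}^2\le\|u\|_2^{3/2}\|u\|_6^{1/2}\le\omega^{-3/4}\|u\|^2. \tag{3}
$$

If $f,Zf\in L^r$ with $1\le r<\infty$, then

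$$
f(\cdot/\lambda)=f-\int_1^\lambda (Zf)(\cdot/t)\,\frac{dt}t,
$$

as one sees by pairing with a test function. The integrand is continuous in $L^r$. Hence $\lambda\mapsto f(\cdot/\lambda)$ is $C^1$ with values in $L^r$, and its derivative at $\lambda=1$ is $-Zf$.

Let $V=G\rho$ and $V_j=(1-Z)^jV$. The only property of $\rho\in L^{6/5}$ that we shall use is

$$
V\ge0,\qquad \|V_j\|_6\le\delta\,\omega^{3/4}\quad(j=0,1,2). \tag{V}
$$

To see that the hypotheses of Theorem 1 imply (V), differentiate the identity $\lambda\,(Gf)(\cdot/\lambda)=G\big(\lambda^{-1}f(\cdot/\lambda)\big)$ at $\lambda=1$. This gives $(1-Z)Gf=-G(1+Z)f$ whenever $f,Zf\in L^{6/5}$. Since $Z^2\rho=Z\rho+x\cdot(D^2\rho\,x)$, we get

$$
V_1=-G(\rho+Z\rho),\qquad V_2=G\big(\rho+3Z\rho+x\cdot(D^2\rho\,x)\big).
$$

By (2) and (3), $\|V_j\|_6\le\rho_0/2=\delta\omega^{3/4}$.

From now on we assume only (V). Define

$$
\Phi(u)=\frac14\int|u|^2\,G(|u|^2),\qquad P_j(u)=\frac12\int V_j|u|^2,
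$$

$$
a(u)=\frac12\|\nabla u\|_2^2+\Phi(u),\qquad b(u)=\frac\omega2\|u\|_2^2,\qquad c(u)=\frac1q\|u\|_q^q .
$$

These functionals are $C^1$ on $H$. Up to an additive constant, $\mathcal I$ equals

$$
I=a+b-c-P_0 .
$$

By (3) and (V),

$$
|P_j(u)|\le\frac\delta2\|u\|^2\le\delta\,\big(a(u)+b(u)\big)\qquad(j=0,1,2). \tag{4}
$$

## 3. Proof of Theorem 1

### 3.1. Scaling

For $\lambda>0$ let $u_\lambda(x)=\lambda^2u(\lambda x)$. The curve $\lambda\mapsto u_\lambda$ is continuous in $H$. For a functional $F$, write $\dot F(u)=\frac d{d\lambda}F(u_\lambda)\big|_{\lambda=1}$. Since $(u_\lambda)_\mu=u_{\lambda\mu}$, we have

$$
\lambda\frac d{d\lambda}F(u_\lambda)=\dot F(u_\lambda).
$$

The scaling multiplies $a,b,c$ by $\lambda^3,\lambda,\lambda^\gamma$ respectively. Also $P_j(u_\lambda)=\frac12\int\lambda V_j(x/\lambda)|u|^2\,dx$, so $\dot P_0=P_1$ and $\dot P_1=P_2$. Set

$$
J=\dot I=3a+b-\gamma c-P_1,\qquad K=I-\frac1\gamma J .
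$$

By (4),

$$
\tfrac12(a+b)-\gamma c\ \le\ J\ \le\ 4(a+b)-\gamma c. \tag{5}
$$

The term $c$ cancels in $K$:

$$
\begin{aligned}
\gamma K&=(\gamma-3)\,a+(\gamma-1)\,b-\gamma P_0+P_1,\\
\gamma\dot K&=3(\gamma-3)\,a+(\gamma-1)\,b-\gamma P_1+P_2 .
\end{aligned}\tag{6}
$$

By (4), both right-hand sides are at least $\big(\gamma-3-(\gamma+1)\delta\big)(a+b)=(p-2)(a+b)$. Thus, with $\kappa=(p-2)/(2\gamma)$,

$$
K(u)\ge\kappa\|u\|^2\quad\text{and}\quad\dot K(u)\ge\kappa\|u\|^2\qquad\text{for all }u\in H. \tag{7}
$$

**Lemma 2.** *Let $u\ne0$. There is $\lambda(u)>0$ such that $J(u_\lambda)$ has the sign of $\lambda(u)-\lambda$. Consequently*

$$
M(u):=\max_{\lambda>0}I(u_\lambda)
$$

*is attained exactly at $\lambda(u)$. If $J(u)\le0$, then $M(u)\le K(u)$, with equality only if $J(u)=0$.*

*Proof.* Since $\gamma>3$, (5) shows that $J(u_\lambda)$ is positive for small $\lambda$ and negative for large $\lambda$. Since $\dot J-\gamma J=-\gamma\dot K$, (7) gives

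$$
\lambda\frac d{d\lambda}\big(\lambda^{-\gamma}J(u_\lambda)\big)=-\gamma\lambda^{-\gamma}\dot K(u_\lambda)<0 .
$$

This proves the first claim, and the second follows from $J=\dot I$.

If $J(u)\le0$, then $\lambda(u)\le1$. By (7), $K(u_\lambda)$ is strictly increasing in $\lambda$. Hence $M(u)=K(u_{\lambda(u)})\le K(u)$, with equality only if $\lambda(u)=1$. ∎

Put

$$
\mathcal M=\{u\ne0:J(u)=0\},\qquad m=\inf_{\mathcal M}I=\inf_{u\neq0}M(u).
$$

Since $I=K$ on $\mathcal M$, we have $m\ge0$. Call $u$ a *minimizer* if $u\in\mathcal M$ and $I(u)=m$. By Lemma 2,

$$
u\ne0,\ \ J(u)\le0\quad\Longrightarrow\quad K(u)\ge m,\ \text{ with equality only if $u$ is a minimizer.} \tag{8}
$$

### 3.2. Solutions and the constraint

**Lemma 3.** *If $I'(u)=0$, then $J(u)=0$.*

*Proof.* Let $h\in H$ and $g=|u+h|^2-|u|^2$. Then $g\ge2\operatorname{Re}(\bar uh)$, so (3) gives

$$
\Phi(u+h)-\Phi(u)=\frac12\int g\,G(|u|^2)+\frac14\int g\,Gg\ \ge\ \int\operatorname{Re}(\bar uh)\,G(|u|^2)=\Phi'(u)h .
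$$

By (4), the quadratic part of $I$ satisfies $\frac12\|h\|^2-P_0(h)\ge\frac14\|h\|^2$. Applying Taylor's formula to $z\mapsto|z|^q$ and using $I'(u)h=0$, we obtain

$$
I(u+h)-I(u)\ge\frac14\|h\|^2-C\int|u|^{p-1}|h|^2-C\|h\|^q .
$$

Let $E=\{x:|x|\ge R\text{ or }|u(x)|\ge R\}$, and fix $R$ so large that, for all $h$,

$$
C\int_E|u|^{p-1}|h|^2\le C\|u\|_{L^q(E)}^{p-1}\|h\|_q^2\le\frac18\|h\|^2 .
$$

Since $q>2$, it follows that

$$
I(u+h)-I(u)\ge-CR^{p-1}\|h\|_{L^2(B_R)}^2\qquad\text{whenever $\|h\|$ is small.} \tag{9}
$$

Take $h=u_\lambda-u$, which tends to $0$ in $H$ as $\lambda\to1$. For $\frac12\le\lambda\le2$ we have

$$
\|u_\lambda-u\|_{L^2(B_R)}\le C_R\,|\lambda-1|\,\|u\| .
$$

For smooth $u$ this follows by integrating $\partial_\lambda u_\lambda=2\lambda u(\lambda x)+\lambda^2x\cdot(\nabla u)(\lambda x)$, and in general it follows by density.

By (9), for some constant $C'$ the function $\lambda\mapsto I(u_\lambda)+C'(\lambda-1)^2$ has a local minimum at $\lambda=1$. It is differentiable there with derivative $J(u)$, so $J(u)=0$. ∎

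**Lemma 4.** *Every minimizer $u$ satisfies $I'(u)=0$.*

*Proof.* Fix $h\in H$, and let $\lambda_s=\lambda(u+sh)$ for small $s>0$. For each $\varepsilon\in(0,1)$, the inequalities $J(u_{1-\varepsilon})>0>J(u_{1+\varepsilon})$ persist when $u$ is replaced by $u+sh$ with $s$ small. Hence $\lambda_s\to1$ as $s\to0$. Moreover,

$$
I(u_{\lambda_s}+s\,h_{\lambda_s})=M(u+sh)\ge m=M(u)\ge I(u_{\lambda_s}).
$$

By the mean value theorem, $I'(u_{\lambda_s}+t_sh_{\lambda_s})\,h_{\lambda_s}\ge0$ for some $t_s\in(0,s)$. Letting $s\to0$ gives $I'(u)h\ge0$. The same holds for $-h$. ∎

### 3.3. Existence of a minimizer

**Lemma 5.** *A minimizer exists.*

*Proof.* It suffices to find $w\ne0$ with $M(w)\le m$, because $w_{\lambda(w)}$ is then a minimizer.

Take $u_n\in\mathcal M$ with $K(u_n)=I(u_n)\to m$. By (7), $(u_n)$ is bounded. Use (5), and then Sobolev's inequality on each unit cube $Q$ of the lattice $\mathbb Z^3$:

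$$
\frac14\|u_n\|^2\le\gamma c(u_n)=\frac\gamma q\sum_Q\|u_n\|_{L^q(Q)}^q\le C\|u_n\|^2\sup_Q\|u_n\|_{L^q(Q)}^{q-2}.
$$

So the supremum is bounded away from zero. By Rellich's theorem there are $y_n\in\mathbb Z^3$ such that, along a subsequence, $u_n(\cdot+y_n)\to w\neq0$ weakly in $H$, in $L^q_{\rm loc}$ and a.e. If $(y_n)$ has a constant subsequence, we pass to it and absorb the constant into $w$. Thus we may assume that either $y_n=0$ for all $n$, or $|y_n|\to\infty$.

Write $u_n=w_n+v_n$ with $w_n=w(\cdot-y_n)$. The terms of $J$ and $K$ behave as follows under this decomposition.

* The terms $\|\nabla\cdot\|_2^2$ and $b$ are additive up to $o(1)$, by weak convergence. So is $c$, by the Brezis–Lieb lemma.
* The sequence $v_n(\cdot+y_n)$ is bounded in $L^{12/5}$ and tends to $0$ in $L^{12/5}_{\rm loc}$. Since $w\in L^{12/5}$, we get $\|w_nv_n\|_{6/5}\to0$, so $|u_n|^2=|w_n|^2+|v_n|^2+o(1)$ in $L^{6/5}$. Hence each $P_j$ is additive up to $o(1)$. Since $G$ has a positive kernel, we also get $\Phi(u_n)\ge\Phi(w_n)+\Phi(v_n)+o(1)$.

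The coefficient of $\Phi$ is positive in both $J$ and $K$. Therefore

$$
J(w_n)+J(v_n)\le o(1),\qquad K(w_n)+K(v_n)\le m+o(1).
$$

As $K(w_n)\ge\kappa\|w\|^2>0$, we have $K(v_n)<m$ for large $n$. Then $J(v_n)\ge0$, by (8) if $v_n\ne0$ and trivially if $v_n=0$. Since also $K(v_n)\ge0$, we conclude that

$$
\limsup_n J(w_n)\le0,\qquad\limsup_n K(w_n)\le m. \tag{10}
$$

If $y_n=0$, then (10) and Lemma 2 give $M(w)\le K(w)\le m$.

If $|y_n|\to\infty$, then $V_j(\cdot+y_n)\rightharpoonup0$ in $L^6$, so $P_j(w_n)\to0$. Mark the functionals belonging to $V=0$ with a superscript $0$. Then (10) says that $J^0(w)\le0$ and $K^0(w)\le m$. Lemma 2 applies to $V=0$ as well, and $I\le I^0$ because $V\ge0$. Hence

$$
M(w)\le M^0(w)\le K^0(w)\le m.\qquad∎
$$

### 3.4. Conclusion

By Lemma 3, every nonzero critical point lies in $\mathcal M$ and so has $I\ge m$. By Lemmas 4 and 5, some nonzero critical point has $I=m$. Thus ground states exist, and they are exactly the minimizers.

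Let $u$ be a ground state. Since $\|\nabla|u|\|_2\le\|\nabla u\|_2$, we have $J(|u|)\le0$ and, by (6), $K(|u|)\le K(u)=m$. By (8), $|u|$ is a minimizer, and hence a critical point. So $u$ and $|u|$ solve the same linear equation

$$
-\Delta v+Wv=0,\qquad W=\omega-V+G(|u|^2)-|u|^{p-1}.
$$

Here $W$ is real and belongs to $L^r_{\rm loc}$ with $r=6/(p-1)\in(3/2,6)$. Therefore $u$ is continuous and $|u|>0$.

Put $\zeta=u(0)/|u(0)|$. The function $|u|-\operatorname{Re}(\bar\zeta u)$ is a nonnegative solution of the same equation, and it vanishes at the origin. It therefore vanishes identically, which means that $u=\zeta|u|$. This proves Theorem 1. ∎

## 4. Two consequences

This section is not needed for Theorem 1. It uses the fact that Section 3 assumed only (V).

### 4.1. Minimizers with prescribed mass

Let $\mathcal E=\mathcal I-b$, which does not depend on $\omega$. The next statement contains [3, Theorem 1.2], where $v$ is the minimizer constructed in [4]. The comparison argument is that of [3, Section 5], with Lemma 2 in place of the energy inequality.

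**Corollary 6.** *Let $\mu>0$, and let $v$ minimize $\mathcal E$ on $S_\mu=\{u\in H:\|u\|_2^2=\mu\}$ with Lagrange multiplier $\omega>0$. Assume (V) for this $\omega$. Then $v$ is a ground state of (1). Moreover, every ground state lies in $S_\mu$ and minimizes $\mathcal E$ there.*

*Proof.* Let $u$ be a ground state and put $\lambda=\mu/\|u\|_2^2$, so that $u_\lambda\in S_\mu$. We have $I'(v)=0$, and $I-\mathcal E$ is constant on $S_\mu$. Hence

$$
m\le I(v)\le I(u_\lambda)\le I(u)=m .
$$

Equality holds throughout, and Lemma 2 forces $\lambda=1$. ∎

### 4.2. Profiles without derivatives

Condition (V) involves two derivatives of $G\rho$, and $G$ gains two derivatives. So $\rho$ itself need not be differentiable.

**Corollary 7.** *There is an absolute constant $\varepsilon_0>0$ with the following property. If $0\le\rho\in L^{6/5}$ and*

$$
e^2\,\big\||x|^2\rho\big\|_6\le\varepsilon_0\rho_0,
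$$

*then (V) holds, and hence so do the conclusions of Theorem 1 and Corollary 6.*

*Proof.* We use two classical inequalities in $\mathbb R^3$. Let $1<r<\infty$, $\alpha<3-3/r$ and $f\in C_c^\infty$. Stein and Weiss [12] proved that

$$
\big\||x|^{\alpha-s}\big(|x|^{s-3}*f\big)\big\|_r\le C\big\||x|^\alpha f\big\|_r\qquad\text{if }0<s<3\text{ and }\alpha-s>-3/r.
$$

Stein's theorem on singular integrals with power weights [11] gives

$$
\big\||x|^\alpha D^2(-\Delta)^{-1}f\big\|_r\le C\big\||x|^\alpha f\big\|_r\qquad\text{if }\alpha>-3/r.
$$

Take $r=6$, $\alpha=2$ and $s\in\{1,2\}$. Since $|\nabla V|\le\frac{e^2}{8\pi}|x|^{-2}*|\rho|$, we obtain

$$
\|V\|_6+\big\||x|\nabla V\big\|_6+\big\||x|^2D^2V\big\|_6\le Ce^2\big\||x|^2\rho\big\|_6 .
$$

This holds first for $\rho\in C_c^\infty$, and then in general by density in the norm $\|\rho\|_{6/5}+\||x|^2\rho\|_6$. Since $V_1=V-ZV$ and $V_2=V-ZV+x\cdot(D^2V\,x)$, condition (V) follows with $\varepsilon_0=1/(2C)$. ∎

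For example, let $\rho=\sum_i\alpha_i\chi_{\Omega_i}$ be a finite sum, where $\alpha_i>0$ and the $\Omega_i$ are arbitrary bounded measurable sets. Put $L_i=\sup_{\Omega_i}|x|$. Corollary 7 applies as soon as

$$
e^2\sum_i\alpha_iL_i^2|\Omega_i|^{1/6}\le\varepsilon_0\rho_0 .
$$

In [3, Theorem 7.3] the sets must be smooth, and $L^2|\Omega|^{1/6}$ is replaced by

$$
L|\Omega|^{1/6}\Big(L\|\mathsf H\|_{L^2(\partial\Omega)}+|\partial\Omega|^{1/2}\Big)\,k(\Omega).
$$

Here $\mathsf H$ is the mean curvature, and $k(\Omega)\ge1$ is built from the constants of a trace inequality. By Willmore's inequality $\int_{\partial\Omega}\mathsf H^2\ge4\pi$, this quantity is at least $L^2|\Omega|^{1/6}$. So Corollary 7 contains that theorem, with no condition on the boundaries.
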